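\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{pr}[tm]{Proposition}
\newcommand{\qed}{\hfill$\square$\par\medskip}
\newcommand{\pf}{\noindent{\bf Proof.}~}
\newcommand{\step}[1]{\par\smallskip\noindent{\bf Step #1.}~}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\mt}{\widetilde m}
\newcommand{\hk}{\widehat k}
\newcommand{\hp}{\widehat p}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Alb}{\mathrm{Alb}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{Long time asymptotics on crystal lattices,\\ uniformly in the transition probability}
\author{Claude}
\date{Autonomous unpublished manuscript}
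\maketitle

\begin{abstract}
We study all periodic random walks on a crystal lattice at once, with constants that depend on the lattice alone. To a transition probability $p$ we attach an explicit time $N(p)$, and we expand the $n$-step transition probability to every order in $(N(p)/n)^{1/2}$. No ellipticity or uniform spectral gap is assumed. The time $N(p)$ is optimal: the local central limit theorem holds in operator norm along a sequence of walks exactly when $n/N(p)\to\infty$. By tilting, we extend the expansion of Ishiwata, Kawabi and Kotani from a window of width $n^{1/6}$ to velocities approaching the boundary of the velocity polytope, with relative error and to all orders. We then determine $p(n,x,y)$ up to a constant factor for all $p$, $n$, $x$ and $y$, in terms of Albanese tori of empirical transition probabilities. On the boundary of the polytope, factors such as $(\log n)^r$ and $n^{-1/4}$ occur.

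\smallskip\noindent
{\bf AMS Classification Numbers:} 60J10, 60F05, 60F10, 60G50.

\noindent
{\bf Keywords:} Crystal lattice, asymptotic expansion, Albanese metric, metastability, two-sided estimate.
\end{abstract}

\section{Introduction}
Let $X=(V,E)$ be a \emph{crystal lattice}: a connected graph on which $\Gamma=\Z^d$, $d\ge1$, acts freely with a finite quotient $X_0=(V_0,E_0)$. We write $\pi$ for the covering map. Edges are oriented, and $e$ runs from $o(e)$ to $t(e)$. Each edge has an inverse, and loops and multiple edges are allowed. A \emph{transition probability} is a $\Gamma$-invariant function $p:E\to[0,1]$ with $\sum_{o(e)=x}p(e)=1$ for all $x$. It defines a random walk $\{w_n\}$, with transition operator $L$ and $n$-step transition probability $p(n,x,y)$.

For an irreducible walk of period $K$, the local central limit theorem (LCLT), in the geometric form due to Sunada, says that
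\begin{equation}\label{LCLT}
\frac{(2\pi n)^{d/2}p(n,x,y)}{K\vol(\Alb)\,m(y)}
-\exp\Big(-\frac{|\Phi_0(y)-\Phi_0(x)-nv|_{g_0}^2}{2n}\Big)\longrightarrow0,
\end{equation}
uniformly over the pairs $x,y$ allowed by the period. Here $m$ is the invariant measure, $v$ the asymptotic direction, $\Phi_0$ the modified harmonic realization and $g_0$ the Albanese metric. Following the work of Kotani and Sunada \cite{KS00} on symmetric walks, Ishiwata, Kawabi and Kotani \cite[Theorem 2.5]{IKK} refined (\ref{LCLT}) by a term $a_1n^{-1}$. Their error is $O(n^{-3/2})$ in the window $|\Phi_0(y)-\Phi_0(x)-nv|_{g_0}\le Cn^{1/6}$, with a constant depending on $p$.

The restrictions on $y$ and on $p$ are related. A distant point $y$ is reached by tilting $p$, and the tilted walk degenerates as the velocity approaches the boundary of the polytope of attainable velocities (see \cite{KS06} for this polytope). Much is known away from such degeneration. Expansions for one fixed finite chain go back at least to Volkov \cite{Vo}. Herv\'e and Ledoux \cite{HL} give a local theorem for densities that is uniform over compact sets of transition matrices. Inhomogeneous chains are treated in \cite{DH,DS,HPW} under ellipticity conditions, and Katsuda \cite{Ka} gives complete expansions on nilpotent coverings. Meshalkin \cite{Me} studied limit laws for the number of visits to a state when the transition matrix depends on $n$.

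The closest work near the boundary is by Trojan \cite{Tr}. For a fixed walk on $\Z^d$, that is, for $|V_0|=1$, he obtains the leading term with relative error $O(n^{-1}\Delta^{-2\eta})$ for some $\eta\ge1$, where $\Delta$ is the distance of the velocity from the boundary. He mentions walks with internal degrees of freedom as an ongoing project. When $|V_0|>1$ there is a further difficulty. The tilted chain on $X_0$ may become metastable, so that the spectral gap used in perturbation theory closes.

The purpose of this paper is to remove both restrictions. We prove an expansion that is uniform in $p$ (Theorem \ref{A}) and show that its time scale is optimal (Theorem \ref{B}). We deduce an expansion with relative error near the boundary (Theorem \ref{C}). Finally, we prove a two-sided estimate with no hypothesis on $p,n,x,y$ (Theorem \ref{D}).

Several of the tools are classical. Excursions were used for local theorems by Kolmogorov \cite{Ko}. We also use loop erasure \cite{LL}, the sector inequality given by a cycle decomposition (cf.\ \cite{Ma}), Whittle's count of paths \cite{Wh}, and sign-compatible decompositions as in Graver \cite{Gr}. Lemma \ref{mono} (2) takes the place of the spectral gap, and Lemma \ref{volume} connects Whittle's count with the Albanese torus.

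Section 2 states the results and Section 3 prepares estimates on excursions. Theorems \ref{A} and \ref{C} are proved in Section 4, Theorem \ref{B} in Section 5, and Theorem \ref{D} in Section 6. Section 7 gives examples.

The positive constants $c,C$, and those implied by $O(\cdot)$ and $\asymp$, \emph{depend only on the lattice} and on auxiliary choices made for it once and for all. Any further dependence is shown by a subscript.

\section{Statement of the main results}
Fix a map $\Phi:V\to\Z^d$ that commutes with $\Gamma$. For $e\in E_0$ let $\rho(e)$ be the increment of $\Phi$ along a lift of $e$, and put $a(e)=(1,\rho(e))\in\Z^{1+d}$. We extend $\rho$ and $a$ additively to paths $\gamma$, extend $p$ multiplicatively, and write $|\gamma|$ for the length.

Let $E_p=\{e\in E_0:p(e)>0\}$, and let $\Lambda$ be the group generated by the $a(\gamma)$ for closed paths $\gamma$ in $E_p$. We call $p$ \emph{non-degenerate} if the walk on $X_0$ is irreducible and $K:=[\Z^{1+d}:\Lambda]$ is finite. A triple $(n,x,y)$ is \emph{admissible} if
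$$(n,\Phi(y)-\Phi(x))\in a(\gamma)+\Lambda$$
for one, and hence every, path $\gamma$ in $E_p$ from $\pi(x)$ to $\pi(y)$. Otherwise $p(n,x,y)=0$. A walk that is irreducible on $X$ is non-degenerate. In that case $K$ is its period and admissibility is the usual congruence modulo $K$.

Let $p$ be non-degenerate, with invariant probability $m$ on $V_0$. Put $\mt(e)=m(o(e))p(e)$ and $v=\sum_e\mt(e)\rho(e)$. The modified harmonic realization is the $\Gamma$-equivariant map $\Phi_0:V\to\R^d$ with $L\Phi_0=\Phi_0+v$. Let $z(e)$ be the increment of $\Phi_0$ along $e$, minus $v$. Then $M_n=\Phi_0(w_n)-\Phi_0(w_0)-nv$ is a martingale with increments $z(e)$. Define
$$\|\omega\|^2=\omega\cdot\Sigma\omega=\sum_{e\in E_0}\mt(e)(\omega\cdot z(e))^2,\qquad |{\bf x}|_{g_0}^2={\bf x}\cdot\Sigma^{-1}{\bf x}.$$
The matrix $\Sigma$ is invertible by (\ref{mesh}) below. The Albanese torus $\Alb=(\R^d/\Z^d,g_0)$ has volume $(\det\Sigma)^{-1/2}$. These conventions agree with \cite{IKK}.

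Choose $b\in V_0$ maximizing $m$, and let $T=\min\{n\ge1:\pi(w_n)=b\}$. Let $\kappa$ be the largest number such that $\Lambda$ is generated by the closed paths \emph{at $b$} whose edges all satisfy $\mt(e)\ge\kappa$. Set
$$\tau=\max_{u\in V_0}\E_uT,\qquad \ell=\max_{u\in V_0}\E_u|M_T|_{g_0}^2,\qquad N=N(p)=\tau+\ell+\kappa^{-1}.$$
Thus $\tau$ is the time needed to leave a trap, $\ell$ is the fluctuation accumulated meanwhile, and $\kappa^{-1}$ is the time needed to see the whole lattice. The numbers $\tau$ and $\ell$ are found by solving linear equations on $X_0$. We also put
$$A_n=\frac{n^{d/2}}{\vol(\Alb)},\qquad U(n)=A_n\sup_{x,y}\frac{p(n,x,y)}{m(y)},\qquad \xi=(n\Sigma)^{-1/2}(\Phi_0(y)-\Phi_0(x)-nv).$$

\begin{tm}\label{A}
Let $p$ be non-degenerate. There are real polynomials $P_j$, depending on $p$, $\pi(x)$ and $\pi(y)$, such that for every $r\ge1$ and every admissible $(n,x,y)$ with $n\ge N$,
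$$\frac{(2\pi n)^{d/2}p(n,x,y)}{K\vol(\Alb)\,m(y)}
=e^{-|\xi|^2/2}\Big\{1+\sum_{j=1}^{r-1}\Big(\frac Nn\Big)^{j/2}P_j(\xi)\Big\}+O_r\Big(\Big(\frac Nn\Big)^{r/2}\Big)+O(R_n),$$
where
$$R_n=\tau^{2d}\big(e^{-cn/N}+m(y)^{-1}e^{-cn/\tau}\big).$$
The polynomial $P_j$ has degree at most $3j$, the parity of $j$, and coefficients $O_j(1)$. One may replace $R_n$ by $U(n_0)e^{-cn/N}$ for any integer $n_0\in[N,n/3]$.
\end{tm}

For fixed $p$ and $r=3$, this gives an expansion of the form in \cite{IKK}. To state the converse, let $G_n$ be the operator with kernel $K(2\pi)^{-d/2}A_n^{-1}m(y)e^{-|\xi|^2/2}$ on admissible triples and $0$ elsewhere. We write $n\Sigma\to\infty$ if the least eigenvalue of $n\Sigma$ tends to infinity. This means that the mesh of the rescaled lattice tends to zero, in the sense that each fixed element of $\Gamma$ has Albanese length $o(\sqrt n)$.

\begin{tm}\label{B}
Let $(p,n)$ run through any sequence of non-degenerate transition probabilities and positive integers.

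\noindent{\rm(1)} We have $n/N\to\infty$ if and only if $n\Sigma\to\infty$ and $\|L^n-G_n\|_{\ell^2(V)\to\ell^2(V)}\to0$.

\noindent{\rm(2)} If $n\Sigma\to\infty$ and {\rm(\ref{LCLT})} holds uniformly on admissible triples, then $n/N\to\infty$ and $U(n)$ is bounded. Conversely, if $n/N\to\infty$ and $U(n)$ is bounded, then {\rm(\ref{LCLT})} holds uniformly on admissible triples at any times $n'\ge3n$.
\end{tm}

Next we leave the central window. For $\theta\in\R^d$, let $\mu(\theta)$ and $\phi_\theta>0$ be the Perron--Frobenius eigenvalue and right eigenfunction for the weights $p(e)e^{\theta\cdot\rho(e)}$ on $X_0$. The tilted transition probability is
$$p_\theta(e)=\frac{p(e)e^{\theta\cdot\rho(e)}\phi_\theta(t(e))}{\mu(\theta)\phi_\theta(o(e))},$$
and a subscript $\theta$ marks the objects attached to it. The \emph{velocity polytope} $\mathcal P$ is the convex hull of the points $\rho(\gamma)/|\gamma|$ for simple cycles $\gamma$ in $E_p$. The map $\theta\mapsto v_\theta$ is a bijection onto the interior of $\mathcal P$ (see Subsection 4.4). Put $I_\theta=\theta\cdot v_\theta-\log\mu(\theta)$.

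\begin{tm}\label{C}
Let $p$ be non-degenerate and $(n,x,y)$ admissible, with $\Phi(y)-\Phi(x)=nv_\theta$ and $n\ge N_\theta$. Then, for every $r\ge1$,
\begin{align*}
p(n,x,y)={}&\frac{K\vol(\Alb_\theta)}{(2\pi n)^{d/2}}\,\frac{\phi_\theta(x)m_\theta(y)}{\phi_\theta(y)}\,e^{-nI_\theta}\\
&\times\Big\{1+\sum_{j=1}^{r-1}a_j\Big(\frac{N_\theta}n\Big)^j+O_r\Big(\Big(\frac{N_\theta}n\Big)^r\Big)+O(R_{n,\theta})\Big\},
\end{align*}
where $a_j=a_j(p_\theta,\pi(x),\pi(y))=O_j(1)$. Moreover,
\begin{equation}\label{poly}
N_\theta+(\min m_\theta)^{-1}\le C_p\dist(v_\theta,\partial\mathcal P)^{-\alpha}
\end{equation}
for some $\alpha>0$ depending only on the lattice.
\end{tm}

For fixed $p$ and $\beta<1/\alpha$, we thus obtain relative errors of arbitrarily high polynomial order throughout the region $\dist(\Phi(y)-\Phi(x),n\partial\mathcal P)\ge n^{1-\beta}$ inside $n\mathcal P$.

Our last theorem covers all points, including those on the boundary. For each pair $u,u'\in V_0$, fix a path from $u'$ to $u$ that crosses every edge of $E_0$. Let $\gamma$ be a path of length $n$ from $x$ to $y$, and let $k(e)$ be the number of times its projection crosses $e\in E_0$. Close up the projection by the fixed path, and let $\hk(e)$ be the new crossing numbers. For any function $h$ on $E_0$ we write $h(u)=\sum_{o(e)=u}h(e)$.

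The \emph{empirical transition probability} $\hp(e)=\hk(e)/\hk(o(e))$ is positive on all edges. Let $\Alb_\gamma$ be its Albanese torus. Its invariant probability is $m_\gamma(u)=\hk(u)/\sum_{u'}\hk(u')$. Put
$$D(k)=\sum_{k(e)>0}k(e)\log\frac{k(e)}{p(e)k(o(e))}\in[0,\infty],\qquad
S(\gamma)=\frac{\vol(\Alb_\gamma)\,m_\gamma(y)}{n^{d/2}}\,e^{-D(k)}.$$
The \emph{scale} of $\gamma$ is the integer vector ${\bf j}(\gamma)=(\lfloor\log_2\hk(u)\rfloor)_{u\in V_0}$.

\begin{tm}\label{D}
For every transition probability $p$, every $n\ge1$ and all $x,y\in V$,
$$p(n,x,y)\asymp\sum_{\bf j}\ \max_{{\bf j}(\gamma)={\bf j}}S(\gamma).$$
Here $\gamma$ runs over the paths of length $n$ from $x$ to $y$, and an empty maximum is $0$. In particular,
\begin{equation}\label{logs}
c\max_\gamma S(\gamma)\le p(n,x,y)\le C(1+\log n)^{|V_0|-1}\max_\gamma S(\gamma).
\end{equation}
\end{tm}

The exponent $|V_0|-1$ is attained in Subsection 7.2. On the whole range we obtain the order of magnitude, and we do not claim an asymptotic equivalent there. Theorem \ref{D} also gives $U(n)$ up to constants. Hence Theorem \ref{B} (2) is an explicit criterion for the pointwise LCLT, sharp up to a factor $3$ in time.

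\section{Preliminaries}
In Sections 3--5, $p$ is non-degenerate and paths have their edges in $E_p$. Note that $m(b)\ge|V_0|^{-1}$ and $|v|\le C$.

\subsection{Closed paths}
Since $\mt$ is a non-negative circulation, it is a combination of simple directed cycles:
\begin{equation}\label{cycles}
\mt=\sum_\gamma{\sf w}_\gamma1_\gamma,\qquad{\sf w}_\gamma\ge0.
\end{equation}
For each $E'\subset E_0$ and $u\in V_0$, fix finitely many closed paths at $u$ in $E'$ whose vectors $a(\gamma)$ generate the same group as all such paths do. Let $\mathcal C$ consist of the chosen paths that are based at $b$ and lie in $E_p$, and put $\kappa(\gamma)=\min_{e\in\gamma}\mt(e)$. The paths in $\mathcal C$ with $\kappa(\gamma)\ge\kappa$ generate $\Lambda$. As $p$ varies, only finitely many such families and groups occur.

For one of these generators and $\Theta=(-\omega\cdot v,\omega)$, we have $|\Theta\cdot a(\gamma)|=|\sum_{e\in\gamma}\omega\cdot z(e)|\le C\kappa^{-1/2}\|\omega\|$. The generators span $\R^{1+d}$. This gives the first of the following inequalities, and duality gives the second:
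\begin{equation}\label{mesh}
|\omega|^2\le C\kappa^{-1}\|\omega\|^2,\qquad|{\bf x}|_{g_0}^2\le C\kappa^{-1}|{\bf x}|^2.
\end{equation}

Let $K_0$ be the period on $X_0$. The first coordinates of $\Lambda$ form $K_0\Z$, so $\Gamma'=\{{\bf x}:(0,{\bf x})\in\Lambda\}$ has index $K/K_0$ in $\Z^d$. Put
$$\Lambda^*=\{\Theta:\Theta\cdot\Lambda\subset2\pi\Z\},\qquad\Omega=\{\omega:\omega\cdot\Gamma'\subset2\pi\Z\}.$$
Then $\Lambda^*$ projects onto $\Omega$, with kernel $(2\pi/K_0)\Z\times\{0\}$.

\subsection{Excursions}
An excursion from $b$ crosses $e$ on average $\mt(e)/m(b)$ times. Hence
\begin{equation}\label{kac}
\E_bT=1/m(b),\qquad\E_bM_T=0,\qquad\E_b(\omega\cdot M_T)^2=\|\omega\|^2/m(b).
\end{equation}
Let $\mathcal I(u)$ be the set of paths in $X_0$ from $u$ to $b$ that meet $b$ only at their end. Let $\mathcal O(u)$ be the set of paths from $b$ to $u$ that meet $b$ only at their start. For $u=b$, both consist of the trivial path. Their total weights are $1$ and $m(u)/m(b)$, respectively. For a path $\gamma=(e_1,e_2,\dots)$ put
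$$Y(\gamma)=\frac{|\gamma|}N+\frac1{\sqrt N}\max_{j\le|\gamma|}|z(e_1)+\dots+z(e_j)|_{g_0}.$$
This is subadditive under concatenation. Under $\PP_u$, the letter $Y$ refers to the path up to time $T$. We normalize $\chi=\Phi_0-\Phi$, a function on $V_0$, by $\chi(b)=0$.

\begin{lm}\label{exc}
{\rm(1)} We have $|\chi(u)|_{g_0}\le C\sqrt N$ and $|z(e)|_{g_0}\le C\sqrt N$.

\noindent{\rm(2)} The means of $e^{cY(\gamma)}$ and $e^{c|\gamma|/\tau}$ are at most $C$ for the path up to time $T$ under any $\PP_u$. The same holds for the normalized weight on any $\mathcal O(u)$.

\noindent{\rm(3)} We have $\E_bT^2\le C\tau$, $\ \E_b[Te^{cT/\tau}]\le C$ and $\E_b[Y^2e^{cY}]\le C/N$.
\end{lm}
\pf By loop erasure, a path in $\mathcal I(u)$ or $\mathcal O(u)$ is uniquely a self-avoiding path $u_0,\dots,u_l$ with a closed path inserted at each $u_j\ne b$, where the closed path avoids $\{b,u_0,\dots,u_{j-1}\}$. Under the normalized weight, and given the self-avoiding path, the closed paths are independent. The $j$th one has the law of the walk from $u_j$, stopped at its last visit to $u_j$ before it enters the forbidden set. It is therefore an initial segment of the walk from $u_j$ up to time $T$. It is also a concatenation of a geometric number $G\ge0$ of i.i.d.\ loops.

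(1) Let $Z(\gamma)=\rho(\gamma)-|\gamma|v$, and take variances in the norm $g_0$. On $\mathcal I(u)$ with $u\ne b$ we have $M_T=Z-\chi(u)$. So $\E Z=\chi(u)$ and $\Var Z\le\ell$. Since $\Var G\ge(\E G)^2$, the variance of a geometric sum is at least the squared norm of its mean. By (\ref{mesh}), each edge of the self-avoiding path $\gamma'$ contributes $O(\kappa^{-1/2})$ to $Z$. Thus
$$|\E[Z\mid\gamma']|_{g_0}^2\le C\big(\kappa^{-1}+\Var(Z\mid\gamma')\big).$$
Averaging bounds $\chi$. The bound on $z(e)=Z(e)+\chi(t(e))-\chi(o(e))$ follows.

(2) Doob's inequality gives $\E_uY\le3$, so $\PP_u(Y>6)\le1/2$ for all $u$. By (1), one step increases $Y$ by at most $C$. The strong Markov property then gives $\PP_u(Y>j(6+C))\le2^{-j}$. The same argument applies to $T/\tau$. The statement for $\mathcal O(u)$ follows from loop erasure and subadditivity.

(3) Use $T^2\le2\sum_{j<T}(T-j)$ and $Te^{\delta T}\le\sum_{j<T}e^{2\delta(T-j)}$. The Markov property at time $j$, together with $\E_bT\le C$, gives the first two bounds. Doob's inequality and (\ref{kac}) now give $\E_bY^2\le C/N$, which controls the event $\{Y\le1\}$. The event $\{Y>1\}$ has probability at most $C/N$. On that event, stop when the running value of $Y$ first exceeds $1$, and apply (2). \qed

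\section{Asymptotic expansion of the transition probability}
\subsection{The transform of an excursion}
Put $F(\sigma,\zeta)=\E_b\exp(\sigma T+\zeta\cdot M_T)$, and extend $\|\cdot\|$ to a Hermitian norm. By Lemma \ref{exc} (3) and (\ref{kac}), $F$ is holomorphic and $|F-1|\le C/N$ on the domain $N|\sigma|<c$, $\sqrt N\|\zeta\|<c$. On a smaller domain of this form, Cauchy's estimates give
\begin{equation}\label{taylor}
m(b)(F-1)=\sigma+\tfrac12\zeta\cdot\Sigma\zeta+O\big(N|\sigma|^2+\sqrt N|\sigma|\|\zeta\|+\sqrt N\|\zeta\|^3\big).
\end{equation}
For $\Theta=(\Theta_0,\omega)\in\R^{1+d}$, write $s=\Theta_0+\omega\cdot v$ and
$$\Psi(\Theta)=m(b)\big(1-F(is,i\omega)\big),\qquad\varrho(\Theta)=N(|s|+\|\omega\|^2).$$
As $F(is,i\omega)$ is the mean of $e^{i\Theta\cdot a(\gamma)}$ over excursions, $\Psi$ is $\Lambda^*$-periodic.

\begin{lm}\label{mono}
{\rm(1)} $\Re\Psi(\Theta)\ge c\sum_{\gamma\in\mathcal C}\kappa(\gamma)\big(1-\cos(\Theta\cdot a(\gamma))\big)$.

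\noindent{\rm(2)} There is $c_0>0$ such that $|\Psi(\vartheta\Theta)|\le C|\Psi(\Theta)|$ for $|\Theta|\le c_0$ and $0\le\vartheta\le1$.
\end{lm}
\pf For $\alpha:E_p\to\R$ and $f,g:V_0\to\mathbb C$, set
$$\nabla_\alpha f(e)=e^{i\alpha(e)}f(t(e))-f(o(e)),\qquad q_\alpha(f,g)=-\sum_e\mt(e)\nabla_\alpha f(e)\overline{g(o(e))}.$$
By the invariance of $m$, we have $\mathcal E_\alpha(f):=\Re q_\alpha(f,f)=\frac12\sum_e\mt(e)|\nabla_\alpha f(e)|^2$.

Suppose that $\alpha(e)=\Theta\cdot a(e)+\varphi(t(e))-\varphi(o(e))$ for some real $\varphi$. Put $f_\alpha(u)=\sum_{\gamma\in\mathcal I(u)}p(\gamma)e^{i\alpha(\gamma)}$. Then $f_\alpha(b)=1$ and $q_\alpha(f_\alpha,g)=\Psi(\Theta)\overline{g(b)}$. The walk killed at $b$ has spectral radius less than $1$, so $q_\alpha$ is non-singular on the functions vanishing at $b$. Hence there is $f_\alpha^*$ with $f^*_\alpha(b)=1$ such that $q_\alpha(g,f_\alpha^*)=0$ whenever $g(b)=0$. It follows that
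$$q_\alpha(g,f_\alpha^*)=\Psi(\Theta)g(b),\qquad\mathcal E_\alpha(f_\alpha)=\mathcal E_\alpha(f_\alpha^*)=\Re\Psi(\Theta).$$

(1) For $\gamma\in\mathcal C$, telescoping gives $|e^{i\Theta\cdot a(\gamma)}-1|\le\sum_{e\in\gamma}|\nabla_\alpha f_\alpha(e)|$. Square this and multiply by $\kappa(\gamma)$.

(2) Regard the elements of $E_p$ as distinct undirected edges with weights $\mt$, and take a spanning tree of maximal weight. Choose $\varphi$ so that $\alpha$ vanishes on the tree. Then $|\alpha|\le1$ if $c_0$ is small. The ends of any edge $e$ are joined by tree edges of weight at least $\mt(e)$, and $\nabla_0=\nabla_{\vartheta\alpha}$ on the tree. Thus $\mathcal E_0(f)\le C\mathcal E_{\vartheta\alpha}(f)$. Comparing $\nabla_{\vartheta\alpha}f$ with $\nabla_0f$, we obtain
\begin{equation}\label{gauge}
\mathcal E_0(f)+\vartheta^2\sum_e\mt(e)\alpha(e)^2\big(|f(o(e))|^2+|f(t(e))|^2\big)\le C\mathcal E_{\vartheta\alpha}(f).
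\end{equation}

On each cycle in (\ref{cycles}), $\nabla_0f$ sums to zero, so we may subtract from $g$ its value at one vertex of that cycle. The Cauchy--Schwarz inequality then gives $|q_0(f,g)|^2\le C\mathcal E_0(f)\mathcal E_0(g)$. Next,
$$(q_{\vartheta\alpha}-\vartheta q_\alpha)(f,g)=(1-\vartheta)q_0(f,g)+\sum_e\mt(e)\big(1-\vartheta+\vartheta e^{i\alpha(e)}-e^{i\vartheta\alpha(e)}\big)f(t(e))\overline{g(o(e))},$$
and the factor in parentheses in the sum has modulus at most $\vartheta\alpha(e)^2$. Applying (\ref{gauge}) to $f$ with parameter $1$ and to $g$ with parameter $\vartheta$, we get
$$|(q_{\vartheta\alpha}-\vartheta q_\alpha)(f,g)|^2\le C\mathcal E_\alpha(f)\mathcal E_{\vartheta\alpha}(g).$$
For $f=f_\alpha$ and $g=f^*_{\vartheta\alpha}$ this yields $|\Psi(\vartheta\Theta)-\vartheta\Psi(\Theta)|^2\le C|\Psi(\Theta)||\Psi(\vartheta\Theta)|$, which implies (2). \qed

\begin{lm}\label{lower}
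For every $\Theta$ there is $\Theta^*\in\Lambda^*$ with $N|\Psi(\Theta)|\ge c\min\{1,\varrho(\Theta-\Theta^*)\}$.
\end{lm}
\pf If $\dist(\Theta,\Lambda^*)\ge c_0$, then Lemma \ref{mono} (1) and compactness give $|\Psi(\Theta)|\ge c\kappa\ge c/N$. Otherwise we may assume $|\Theta|\le c_0$. By (\ref{taylor}), $\Psi=-is+\frac12\|\omega\|^2+O(\varrho^{3/2}/N)$ for small $\varrho$. So $N|\Psi|\ge c\varrho$ when $\varrho\le c'$, for a small constant $c'$. If $\varrho(\Theta)>c'$, choose $\vartheta$ with $\varrho(\vartheta\Theta)=c'$ and use Lemma \ref{mono} (2). \qed

\subsection{The twisted transition operators}
Let $H_\omega(u,u')=\sum_{e:u\to u'}p(e)e^{i\omega\cdot z(e)}$. Let $\widetilde H_{\omega,n}(u,u')$ be the contribution to $H_\omega^n(u,u')$ of the paths that meet $b$. By Lemma \ref{exc} (2), the other paths have total probability at most $Ce^{-cn/\tau}$. Put $J_n(u,u')=K_0m(u')$ if the paths from $u$ to $u'$ have length congruent to $n$ modulo $K_0$, and $J_n(u,u')=0$ otherwise. Finally, let
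$$\delta(\omega)=\min\Big\{\tau^{-1},\ \min_{\Theta_0}|\Psi(\Theta_0,\omega)|\Big\}.$$

\begin{pr}\label{twist}
For a sufficiently small constant $c_1$, the following hold.

\noindent{\rm(1)} For all $\omega\in\R^d$, $|\widetilde H_{\omega,n}(u,u')|\le Cm(u')e^{-cn\delta(\omega)}$. If $\sqrt N\|\omega-\omega^*\|\ge c_1$ for all $\omega^*\in\Omega$, then $\delta(\omega)\ge c/N$.

\noindent{\rm(2)} There are holomorphic functions $\lambda$ and $\beta=\beta_{uu'}$ on $\{\sqrt N\|\zeta\|<2c_1\}$, real for real $\zeta$, with $\beta(0)=1$, $|\beta|\le C$ and
$$|\lambda(\zeta)-\tfrac12\zeta\cdot\Sigma\zeta|\le C\sqrt N\|\zeta\|^3\le\tfrac14\|\zeta\|^2.$$
For real $\omega$ with $\sqrt N\|\omega\|\le c_1$, they satisfy
$$\widetilde H_{\omega,n}(u,u')=J_n(u,u')\beta(i\omega)e^{n\lambda(i\omega)}+O(m(u')e^{-cn/N}).$$
\end{pr}
\pf Cutting paths at their visits to $b$ gives, for $\Re\sigma<0$,
\begin{equation}\label{renew}
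\sum_{n\ge0}\widetilde H_{\omega,n}(u,u')e^{\sigma n}=\frac{B(\sigma,i\omega)}{1-F(\sigma,i\omega)},\qquad B(\sigma,\zeta)=\sum_\gamma p(\gamma)e^{\sigma|\gamma|+\zeta\cdot z(\gamma)}.
\end{equation}
Here $\gamma$ runs over concatenations of a path in $\mathcal I(u)$ and a path in $\mathcal O(u')$. By Lemma \ref{exc} (2), $B(c/\tau,0)\le Cm(u')$, and $|B|\le Cm(u')$ on the domain of (\ref{taylor}).

We first study $h_n=H^n_\omega(b,b)$, for which $B=1$. Write $F(\sigma)=F(\sigma,i\omega)$. By Lemma \ref{exc} (3), $|F'|\le C$ for $\Re\sigma\le c/\tau$. Suppose that $0<\delta\le c/\tau$ and that $|1-F|\ge c\delta$ on the line $\Re\sigma=\delta$. Then $|1-F(-\delta+is)|\le C|1-F(\delta+is)|$. Parseval's identity and $|h_n|\le1$ give
$$\int_0^{2\pi}\frac{ds}{|1-F(\delta+is)|^2}\le C\sum_{n\ge0}|h_n|^2e^{-2\delta n}\le\frac C\delta.$$
One integration by parts now yields
\begin{equation}\label{contour}
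\Big|\int_0^{2\pi}\frac{e^{-n(\delta+is)}}{1-F(\delta+is)}\,ds\Big|\le Ce^{-\delta n}\qquad(n\ge1/\delta).
\end{equation}

(1) We may assume $\delta(\omega)>0$. Take $\delta=c\,\delta(\omega)$ with $c$ small. The bound on $F'$ gives $|1-F|\ge\delta(\omega)/2$ for $0\le\Re\sigma\le\delta$. Cauchy's formula, (\ref{contour}) and $|h_n|\le1$ then give $|h_n|\le Ce^{-\delta n}$ for all $n$. Convolving with the coefficients of $B$ proves the first claim. The second follows from Lemma \ref{lower}.

(2) Fix a small $c_2$. If $c_1$ is small enough, then $|\partial_\sigma F-1/m(b)|\le1/2$ for $N|\sigma|\le c_2$ and $\sqrt N\|\zeta\|<2c_1$. By (\ref{taylor}) and Rouch\'e's theorem, $F(\cdot,\zeta)-1$ has exactly one zero $-\lambda(\zeta)$ in this disc. It has the stated properties, and $|1-F|\ge|\sigma+\lambda|/2$ on the disc.

Let $\sqrt N\|\omega\|\le c_1$. By (\ref{mesh}), $N\|\omega-\omega^*\|^2\ge c$ for $\omega^*\in\Omega\setminus\{0\}$. Hence Lemma \ref{lower} gives $|1-F(is)|\ge c/N$ whenever $\dist(s,(2\pi/K_0)\Z)\ge c_2/(2N)$. For such $s$, the bound persists for $0\le\Re\sigma\le\delta:=c_3/N$ if $c_3<c_2/2$ is small. We finally decrease $c_1$ so that $|\lambda|\le\delta/2$.

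Now $F$ has period $2\pi i/K_0$. The only zeros of $1-F$ with $\Re\sigma\le\delta$ are the translates of $-\lambda(i\omega)$, and (\ref{contour}) applies. The residue theorem gives
$$h_n=K_01_{\{K_0\mid n\}}\frac{e^{n\lambda(i\omega)}}{F'(-\lambda(i\omega))}+O(e^{-\delta n}).$$
This is trivially true also for all integers $n<1/\delta$, if we set $h_n=0$ for $n<0$. Convolution with the coefficients of $B$ proves (2), with
$$\beta(\zeta)=\frac{B(-\lambda(\zeta),\zeta)}{m(u')\,\partial_\sigma F(-\lambda(\zeta),\zeta)}.$$
\qed

\begin{lm}\label{tail}
For each $c'>0$, we have $A_n\int_{[0,2\pi]^d}e^{-c'n\delta(\omega)}d\omega\le C_{c'}\tau^{2d}$. In particular, $A_ne^{-c'n/\tau}\le C_{c'}\tau^{2d}$.
\end{lm}
\pf The cycles through $b$ in (\ref{cycles}) have total weight $m(b)$. So there is a nontrivial $\gamma_0\in\mathcal C$ with $\kappa(\gamma_0)\ge c$. Define $\rho'(\gamma)\in\Z^d$ by $(0,\rho'(\gamma))=|\gamma_0|a(\gamma)-|\gamma|a(\gamma_0)$. For an excursion, $|\gamma_0|M_T=\rho'-Tm(b)\E_b\rho'$. As $\E_bT^2\le C\tau$, we get $\|\omega\|^2\le C\tau\E_b(\omega\cdot\rho')^2$.

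The vector $a$ of an excursion is a linear combination, with coefficients $O(T)$, of the $a(\gamma)$ for those $\gamma\in\mathcal C$ whose edges all occur in the excursion. Cutting at a crossing of $e$ and using Lemma \ref{exc} (2), we find $\E_b[T^2;\ e\text{ is crossed}]\le C\tau^2\mt(e)$. Therefore
$$\|\omega\|^2\le C\tau^3\sum_{\gamma\in\mathcal C}\kappa(\gamma)(\omega\cdot\rho'(\gamma))^2.$$
By the Cauchy--Binet formula, $\det\Sigma\le C\tau^{3d}\prod_{j=1}^d\kappa(\gamma_j)$ for some $\gamma_1,\dots,\gamma_d\in\mathcal C$ with linearly independent $\rho'(\gamma_j)$.

Lemma \ref{mono} (1), applied to $\gamma_0$ and the $\gamma_j$, gives
$$|\Psi(\Theta_0,\omega)|\ge c\sum_{j=1}^d\kappa(\gamma_j)\big(1-\cos(\omega\cdot\rho'(\gamma_j))\big).$$
The map $\omega\mapsto(\omega\cdot\rho'(\gamma_j))_j$ preserves Haar measure on the torus. So the integral in the lemma is at most
$$Ce^{-c'n/\tau}+C_{c'}\prod_j(n\kappa(\gamma_j))^{-1/2}\le C_{c'}\tau^{d/2}\prod_j(n\kappa(\gamma_j))^{-1/2}.$$
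Multiply by $A_n=(\det n\Sigma)^{1/2}$. The last claim holds because $\delta(\omega)\le1/\tau$. \qed

\subsection{Proof of Theorem \ref{A}}
\step1 The paths whose projections avoid $b$ contribute at most $Ce^{-cn/\tau}$ to $p(n,x,y)$. By Lemma \ref{tail}, this is covered by the second term of $R_n$. For given $n$ and $x$, the admissible points over $\pi(y)$ form a coset of $\Gamma'$. By Fourier inversion, the other paths therefore contribute
\begin{equation}\label{inv}
\frac{K}{K_0(2\pi)^d}\int_{\R^d/\Omega}\widetilde H_{\omega,n}(\pi(x),\pi(y))\,e^{-i\omega\cdot(n\Sigma)^{1/2}\xi}\,d\omega.
\end{equation}
By (\ref{mesh}), the ellipsoid $\sqrt N\|\omega\|\le c_1$ embeds in $\R^d/\Omega$. Proposition \ref{twist} (1) and Lemma \ref{tail} bound the integral over its complement by $Cm(y)A_n^{-1}\tau^{2d}e^{-cn/N}$. This is covered by the first term of $R_n$.

\step2 Put $\varepsilon=(N/n)^{1/2}$. The ellipsoid has volume $O(\varepsilon^{-d}A_n^{-1})$, so the error in Proposition \ref{twist} (2) contributes $O_r(m(y)A_n^{-1}\varepsilon^r)$. Define
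$$\beta_1(\zeta)=\beta((N\Sigma)^{-1/2}\zeta),\qquad\lambda_1(\zeta)=N\lambda((N\Sigma)^{-1/2}\zeta)-\tfrac12\zeta\cdot\zeta.$$
Both are holomorphic and bounded by $C$ on $|\zeta|<2c_1$, and $|\lambda_1(\zeta)|\le\min\{C|\zeta|^3,|\zeta|^2/4\}$. After rescaling $\omega$, the main part of (\ref{inv}) is
$$\frac{Km(y)}{(2\pi)^dA_n}\int_{|\omega|\le c_1/\varepsilon}\beta_1(i\varepsilon\omega)\exp\big(\varepsilon^{-2}\lambda_1(i\varepsilon\omega)\big)\,e^{-|\omega|^2/2-i\omega\cdot\xi}\,d\omega.$$

Expand the product of the first two factors in $\varepsilon$. Its constant term is $1$. The coefficient of $\varepsilon^j$ is a real polynomial in $i\omega$ of degree at most $3j$, with the parity of $j$ and coefficients $O_j(1)$. By Cauchy's estimates, the $j$th derivative of $\varepsilon^{-2}\lambda_1(i\varepsilon\omega)$ in $\varepsilon$ is $O_j(|\omega|^{j+2})$ for $\varepsilon|\omega|\le c_1$. Hence the remainder of order $r$ is $O_r(\varepsilon^r(1+|\omega|)^{3r}e^{|\omega|^2/4})$.

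Extending the integrals of the polynomial terms to $\R^d$ costs $O_r(\varepsilon^r)$. The $j$th integral is then $(2\pi)^{d/2}P_j(\xi)e^{-|\xi|^2/2}$, with $P_j$ as stated. This proves the expansion.

\step3 For the last assertion, we estimate the two errors of Step 1 differently. Put $U_0=U(n_0)/A_{n_0}$. By the Markov property at time $n-n_0$, the paths avoiding $b$ contribute at most $Ce^{-cn/\tau}U_0m(y)$.

Invariance gives $H_0^j(u,u')\le m(u')/m(u)$. By Parseval's identity,
$$\int|H_\omega^{n_0}(\pi(x),u)|^2d\omega\le CU_0m(u),\qquad\int|H_\omega^{n_0}(u',\pi(y))|^2d\omega\le CU_0\frac{m(y)^2}{m(u')}.$$
Outside the ellipsoid,
$$\Big(\frac{m(u)}{m(u')}\Big)^{1/2}|H_\omega^{n-2n_0}(u,u')|\le|H_\omega^{n-2n_0}(u,u')|^{1/2}\le Ce^{-cn/N}.$$
Write $H^n_\omega=H_\omega^{n_0}H_\omega^{n-2n_0}H_\omega^{n_0}$. By Cauchy--Schwarz, the integral of $|H_\omega^n(\pi(x),\pi(y))|$ outside the ellipsoid is at most $CU_0m(y)e^{-cn/N}$. The same argument applies to the walk killed at $b$, and subtraction gives the bound for $\widetilde H_{\omega,n}$. Finally, $A_n/A_{n_0}\le(n/N)^{d/2}$ is absorbed by the exponential. \qed

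\subsection{Proof of Theorem \ref{C}}
The gradient of $\log\mu$ is $v_\theta$ and its Hessian is $\Sigma_\theta>0$. Indeed, $\log\mu(\theta+\zeta)-\log\mu(\theta)-\zeta\cdot v_\theta$ is the function $\lambda(\zeta)$ of Proposition \ref{twist} for $p_\theta$. By (\ref{cycles}), $v_\theta\in\mathcal P$, so $\theta\mapsto v_\theta$ is an open injection into $\mathcal P$. Running around a single cycle shows that
\begin{equation}\label{support}
\log\mu(\theta)\ge\max_{{\bf x}\in\mathcal P}\theta\cdot{\bf x}-C_p.
\end{equation}
Hence $\theta\cdot{\bf x}-\log\mu(\theta)$ attains its maximum for every interior point ${\bf x}$. This gives the bijection used in Section 2.

By the definition of $p_\theta$,
$$p(n,x,y)=e^{-nI_\theta}\phi_\theta(x)\phi_\theta(y)^{-1}p_\theta(n,x,y).$$
Apply Theorem \ref{A} to $p_\theta$ with order $2r$, and put $\varepsilon=(N_\theta/n)^{1/2}$. Then $\xi=\varepsilon\xi_0$, where $\xi_0=(N_\theta\Sigma_\theta)^{-1/2}(\chi_\theta(y)-\chi_\theta(x))$ is bounded by Lemma \ref{exc} (1). By the parity of the $P_j$, the main term is an even function of $\varepsilon$. Its Taylor expansion is the required one.

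It remains to prove (\ref{poly}). The eigenvalue equation bounds the ratios of the values of $\phi_\theta$ by $C_pe^{C|\theta|}$. Hence $p_\theta(e)\ge c_pe^{-C|\theta|}$ on $E_p$. By irreducibility, $\tau_\theta$ and $(\min_{E_p}\mt_\theta)^{-1}$ are at most $C_pe^{C|\theta|}$. Since $\sum_e\mt(e)|z(e)|_{g_0}^2=d$, we always have $\ell\le d\tau/\min_{E_p}\mt$. Thus the left side of (\ref{poly}) is at most $C_pe^{C|\theta|}$.

We finish with a compactness argument as in \cite{Tr}. There is $c>0$ such that, in any unit direction, the cycle velocities $\rho(\gamma)/|\gamma|$ that come within $c$ of the maximum lie on one proper face of $\mathcal P$. Apply this to $\theta/|\theta|$. In the decomposition (\ref{cycles}) of $\mt_\theta$, each remaining cycle has ${\sf w}_\gamma\le p_\theta(\gamma)^{1/|\gamma|}\le C_pe^{-c|\theta|}$, by (\ref{support}). Hence $\dist(v_\theta,\partial\mathcal P)\le C_pe^{-c|\theta|}$, and (\ref{poly}) follows. \qed

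\section{Proof of the optimality of the time scale}
We prove Theorem \ref{B}. Let $\mathcal D$ be the Euclidean Voronoi cell of $0$ in $\Omega$. By Poisson summation, the matrix that corresponds to $G_n$ as $H_\omega^n$ does to $L^n$ has entries
\begin{equation}\label{poisson}
J_n(u,u')\sum_{\omega^*\in\Omega}e^{-n\|\omega-\omega^*\|^2/2}e^{i\omega^*\cdot{\bf x}}.
\end{equation}
Here ${\bf x}=\Phi_0(y)-\Phi_0(x)-nv$ for any admissible pair over $u,u'$. Translating $\omega$ by $\omega^*\in\Omega$ multiplies this entry and $H_\omega^n(u,u')$ by the same number of modulus one. If $n\Sigma\to\infty$, the terms with $\omega^*\ne0$ have sum $o(1)$ uniformly on $\mathcal D$. Under that condition, $\|L^n-G_n\|\to0$ is therefore equivalent to
\begin{equation}\label{fourier}
\sup_{\omega\in\mathcal D}\big\|H_\omega^n-e^{-n\|\omega\|^2/2}J_n\big\|\longrightarrow0.
\end{equation}

If $n/N\to\infty$, then (\ref{mesh}) gives $n\Sigma\to\infty$ and Proposition \ref{twist} gives (\ref{fourier}). Conversely, assume $n\Sigma\to\infty$ and (\ref{fourier}). We may pass to subsequences, so let $E_p$ and $b$ be fixed. We treat the three terms of $N$ in turn.

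\step1 \emph{We have $\tau=o(n)$.} The matrix $J_0$ is a projection commuting with $H_0$, and $J_j=H_0^jJ_0$. By (\ref{fourier}), from any start the walk on $X_0$ is at $b$ at some time in $[n,n+K_0)$ with probability at least $c$. So $\tau\le Cn$. Since $\|\omega\|^2\le C|\omega|^2\E_bT^2\le C\tau|\omega|^2$, the condition $n\Sigma\to\infty$ forces $n\to\infty$.

We use the following fact. Suppose that matrices $B$ of size $|V_0|$ have uniformly bounded powers and $B^n\to0$. Then
\begin{equation}\label{CH}
\sup_{j\ge\varepsilon n}\|B^j\|\to0\quad\text{for every }\varepsilon>0.
\end{equation}
Indeed, the eigenvalues of $B^{\lfloor\varepsilon n/|V_0|\rfloor}$ tend to $0$, so its $|V_0|$th power tends to $0$ by the Cayley--Hamilton theorem. Take $B=H_0-J_1$, for which $B^j=H_0^j-J_j$. The hitting argument above now gives $\tau\le C\varepsilon n$ eventually.

\step2 \emph{We have $n\kappa\to\infty$.} Suppose that $n\kappa$ is bounded and that $E'=\{e:\mt(e)>\kappa\}$ is fixed. The closed paths at $b$ in $E'$ generate a proper subgroup of $\Lambda$. Fix $\Theta=(\Theta_0,\omega)\notin\Lambda^*$ whose character is trivial on this subgroup. Translating by $\Lambda^*$, we may take $\omega\in\mathcal D$.

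An excursion leaves $E'$ with probability $O(\kappa)$. Hence $|1-F(is-1/n,i\omega)|\le C(\kappa+1/n)$. By (\ref{renew}),
$$\frac1n\sum_{j\ge0}H_\omega^j(b,b)e^{(is-1/n)j}$$
stays away from zero. If $\omega\ne0$, then $H_\omega^n\to0$, and this expression tends to zero by (\ref{CH}). If $\omega=0$, then (\ref{CH}) lets us replace $H_0^j$ by $J_j$. The expression again tends to zero, because $s=\Theta_0\notin(2\pi/K_0)\Z$. Both cases are contradictory.

\step3 \emph{We have $\ell=o(n)$.} Suppose that $\ell/n$ stays away from zero. By Steps 1 and 2, $N/\ell\to1$. Let $u$ attain the maximum defining $\ell$. Take $\omega=(n\Sigma)^{-1/2}\omega'$ with $\omega'$ fixed, and put $\psi_j=\E_be^{i\omega\cdot M_j}$. By (\ref{fourier}), both $\psi_n$ and $\E_ue^{i\omega\cdot M_n}$ tend to $e^{-|\omega'|^2/2}$.

The law $\PP_b$ is at most $1/m(b)$ times the stationary law, so $|\psi_n-\psi_{n-j}|^2\le C|\omega'|^2j/n$. Also $T/n\to0$ in probability. The strong Markov property gives
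$$\E_ue^{i\omega\cdot M_n}=\psi_n\,\E_ue^{i\omega\cdot M_T}+o(1).$$
Thus $\E_ue^{i\omega\cdot M_T}\to1$ for every $\omega'$, and so $|M_T|^2_{g_0}/\ell\to0$ in probability. But these variables have mean $1$ and are uniformly integrable by Lemma \ref{exc} (2). This contradiction proves (1).

\step4 Suppose that $n\Sigma\to\infty$ and that (\ref{LCLT}) holds uniformly. Clearly $U(n)$ is bounded. By (\ref{poisson}), the image of $G_n(x,\cdot)$ under $y\mapsto\xi$ has mass tending to $1$ and converges to the standard normal law. On each ball $|\xi|\le R$, the ratio $p(n,x,y)/G_n(x,y)$ tends to $1$ uniformly over admissible $y$. As $p(n,x,\cdot)$ has mass $1$, it follows that $\sum_y|p(n,x,y)-G_n(x,y)|\to0$. This implies (\ref{fourier}), so $n/N\to\infty$ by (1). The converse in (2) is the last assertion of Theorem \ref{A} with $r=1$. \qed

\section{Proof of the two-sided estimate}
Fix $p,n,x,y$. Let $\mathcal K\subset\Z^{E_0}$ be the set of crossing vectors $k$ of paths of length $n$ from $x$ to $y$ with positive probability. Let $W(k)$ be the total probability of the paths with vector $k$, so that $p(n,x,y)=\sum_kW(k)$. Both $S$ and ${\bf j}$ depend only on $k$, and $\hk(e)\asymp k(e)+1$.

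In $\R^{E_0}$, an edge and its inverse are independent coordinates. With $\partial h(u)=\sum_{t(e)=u}h(e)-h(u)$, put
$$\mathcal Z=\Big\{h\in\R^{E_0}:\partial h=0,\ \sum_eh(e)=0\Big\},\qquad\mathcal N=\Big\{h\in\mathcal Z:\rho(h):=\sum_eh(e)\rho(e)=0\Big\}.$$
Differences of elements of $\mathcal K$ lie in $\mathcal N_\Z=\mathcal N\cap\Z^{E_0}$. Conversely, let $k\in\mathcal K$ and $h\in\mathcal N_\Z$. If $k+h$ is non-negative and has the same support as $k$, then $k+h\in\mathcal K$ by Euler's theorem.

\subsection{Counting paths and the Albanese volume}
For a connected Eulerian multigraph with multiplicities $k'$, let $\mathfrak t(k')$ be the number of spanning trees directed towards a given root. It does not depend on the root. The BEST theorem \cite{AB} states that the number of Eulerian circuits is $\mathfrak t(k')\prod_u(k'(u)-1)!$, parallel edges being distinguished.

\begin{lm}\label{whittle}
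For $k\in\mathcal K$,
$$W(k)\asymp e^{-D(k)}\,\mathfrak t(\hk)\,\hk(\pi(y))\prod_{u\in V_0}\hk(u)^{-1/2}\prod_{e\in E_0}\hk(e)^{-1/2}.$$
\end{lm}
\pf Let $k^+$ be $k$ with one extra edge from $\pi(y)$ to $\pi(x)$, on the set of visited vertices. The BEST theorem gives Whittle's formula
$$W(k)=\mathfrak t(k^+)\prod_{u\text{ visited}}(k^+(u)-1)!\ \prod_e\frac{p(e)^{k(e)}}{k(e)!}.$$
The product over $u$ is comparable to $\hk(\pi(y))\prod_{u\in V_0}k(u)!/\hk(u)$. By Stirling's formula, it remains to show that $\mathfrak t(k^+)\asymp\mathfrak t(\hk)$.

By the matrix-tree theorem, $\mathfrak t(k')$ is a principal minor of the directed Laplacian. The symmetric part of that matrix is half the undirected Laplacian. Adding a real antisymmetric matrix to a positive definite one does not decrease the determinant. Hence $\mathfrak t(k')$ is comparable to the largest product of multiplicities over an undirected spanning tree. For both $k^+$ and $\hk$, this is comparable to the largest product $\prod k(e)$ over a forest in the support of $k$. \qed

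For $h\in\R^{E_0}$, put
$$\eta(e)=h(e)-\hp(e)h(o(e)),\qquad Q_k(h)=\sum_e\eta(e)^2/\hk(e).$$
We claim that
\begin{equation}\label{dikin}
|h(e)|\le C\,\hk(e)\,Q_k(h)^{1/2}\qquad(h\in\mathcal Z).
\end{equation}
Deform the circulation $\hk$ to $\hk+sh$. At $s=0$, the logarithmic derivative of $\hp(e)$ is $\eta(e)/\hk(e)$, which has modulus at most $Q_k(h)^{1/2}$. That of the invariant probability at $u$ is $h(u)/\hk(u)$. By the matrix-tree theorem, the invariant probability is a ratio of fixed polynomials in $\hp$ with non-negative coefficients. So $|h(u)|/\hk(u)\le CQ_k(h)^{1/2}$, and (\ref{dikin}) follows.

Thus $Q_k$ is positive definite on $\mathcal Z$. Let $\mathcal V(k)$ be the volume of $\{Q_k\le1\}$ in $\mathcal N$, with $\mathcal V(k)=1$ if $\mathcal N=0$. For $R>0$,
\begin{equation}\label{count}
cR^{\dim\mathcal N}\mathcal V(k)\le\#\{h\in\mathcal N_\Z:Q_k(h)\le R^2\}\le C(1+R)^{\dim\mathcal N}\mathcal V(k).
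\end{equation}
For the lower bound, average over translates of the ball of radius $R/2$ and take differences of lattice points. For the upper bound, attach a fundamental cell to each point and use $Q_k(h)\le C|h|^2$.

\begin{lm}\label{volume}
For $k\in\mathcal K$, we have $W(k)\mathcal V(k)\asymp S(k)$.
\end{lm}
\pf Let $\mathcal B=\{h\in\mathcal Z:Q_k(h)\le1\}$ and $\widehat n=\sum_e\hk(e)\asymp n$. The vector $\eta$ lies in $\mathcal Y=\{\eta:\eta(u)=0\text{ for all }u\}$. In $\mathcal Y$, the set $\sum\eta(e)^2/\hk(e)\le1$ has volume comparable to $\prod_e\hk(e)^{1/2}\prod_u\hk(u)^{-1/2}$.

The change of variables $h\mapsto(\eta,(h(u))_u)$ is bounded and has a bounded inverse. For fixed $\eta$, the constraints $(\partial h,\sum_eh(e))$ are affine in $(h(u))_u$. Drop one redundant coordinate of $\partial h$. Up to signs, the linear part is then the transpose of $I-\widehat L$ with one row replaced by ones, where $\widehat L$ is the transition matrix of $\hp$. Its determinant is, up to sign, the sum of the principal cofactors of $I-\widehat L$, which is $\widehat n\,\mathfrak t(\hk)/\prod_u\hk(u)$. Consequently $h\mapsto\eta$ maps $\mathcal Z$ bijectively onto $\mathcal Y$, and
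$$\vol(\mathcal B)\asymp\frac{\prod_e\hk(e)^{1/2}\prod_u\hk(u)^{1/2}}{\widehat n\,\mathfrak t(\hk)}.$$
By Lemma \ref{whittle}, $W(k)\vol(\mathcal B)\asymp e^{-D(k)}m_\gamma(y)$.

Now let $z$ and $\|\cdot\|$ refer to $\hp$. For $h\in\mathcal Z$, the constraints and then modified harmonicity give
$$\omega\cdot\rho(h)=\sum_eh(e)\,\omega\cdot z(e)=\sum_e\eta(e)\,\omega\cdot z(e).$$
The vector $(\hk(e)\,\omega\cdot z(e))_e$ lies in $\mathcal Y$, again by modified harmonicity. Equality is therefore attained in the Cauchy--Schwarz inequality, and
$$\max_{h\in\mathcal B}\omega\cdot\rho(h)=\Big(\sum_e\hk(e)(\omega\cdot z(e))^2\Big)^{1/2}=\widehat n^{1/2}\|\omega\|.$$
So $\rho(\mathcal B)$ is the Albanese ball of radius $\widehat n^{1/2}$. Its Lebesgue volume is comparable to $n^{d/2}/\vol(\Alb_\gamma)$. Since $\mathcal B$ is an ellipsoid, $\vol(\mathcal B)\asymp\mathcal V(k)\vol(\rho(\mathcal B))$, and the lemma follows. \qed

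\subsection{Proof of Theorem \ref{D}}
On the vectors with a fixed support $E'\subset E_p$, write $q(e)=k(e)/k(o(e))$. The second derivative of $D$ in a direction $h$ supported in $E'$ is
\begin{equation}\label{hess}
\sum_{e\in E'}\frac{(h(e)-q(e)h(o(e)))^2}{k(e)}\le\sum_{e\in E'}\frac{h(e)^2}{k(e)}.
\end{equation}

\step1 \emph{The lower bound.} Let $k\in\mathcal K$, and let $h\in\mathcal N_\Z$ satisfy $Q_k(h)\le c$ with $c$ small. By (\ref{dikin}) and integrality, $|h(e)|\le k(e)/2$ for every $e$. So $k\pm h\in\mathcal K$, and their scales differ from ${\bf j}(k)$ by at most $1$ in each coordinate.

We have $|k(e)-\hp(e)k(o(e))|\le C$. Hence, at every point of the segment from $k-h$ to $k+h$,
$$|q(e)-\hp(e)|\,|h(o(e))|\le C(1+|\eta(e)|),$$
where $\hp$ and $\eta$ refer to $k$. Thus the left side of (\ref{hess}) is bounded on this segment, and $D(k+h)+D(k-h)\le2D(k)+C$. Lemma \ref{whittle} gives $W(k+h)+W(k-h)\ge cW(k)$. Summing over $h$ and using (\ref{count}) and Lemma \ref{volume}, we obtain
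\begin{equation}\label{local}
\sum_{k'\in\mathcal K,\ |{\bf j}(k')-{\bf j}(k)|_\infty\le1}W(k')\ge cS(k).
\end{equation}
Choose a maximizer of $S$ in each scale and sum (\ref{local}) over the scales. Each $k'$ is counted at most $3^{|V_0|}$ times, so the lower bound follows.

\step2 \emph{Growth of $D$ within one scale.} Let $\mathcal K'\ne\emptyset$ consist of the $k\in\mathcal K$ with a given support $E'$ and a given scale ${\bf j}$. On $\mathcal K'$ we have $k(u)\asymp2^{{\bf j}_u}$ for every origin $u$ of an edge of $E'$. Let $k_*$ minimize $D$ on $\mathcal K'$, with ratios $q_*$, and put
$$R(k)^2=\sum_{e\in E'}2^{{\bf j}_{o(e)}}\big(\sqrt{q(e)}-\sqrt{q_*(e)}\big)^2\qquad(k\in\mathcal K').$$
Let $\bar k=(k+k_*)/2$, with ratios $\bar q$. Relative entropy dominates the squared Hellinger distance, so
\begin{equation}\label{gap}
D(k)+D(k_*)-2D(\bar k)=\sum_{e\in E'}\Big(k(e)\log\frac{q(e)}{\bar q(e)}+k_*(e)\log\frac{q_*(e)}{\bar q(e)}\Big)\ge cR(k)^2.
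\end{equation}

The midpoint need not be integral, and we round it in two opposite directions. Prescribing weak signs for all the $h(e)$ and $h(u)$ divides $\mathcal N$ into finitely many rational cones. By Gordan's lemma, the integer points of each cone form a finitely generated monoid. Write $k-k_*=\sum_in_ig_i$, with integers $n_i\ge0$ and generators $g_i$ of one cone. Put
$$h'=\sum_i\lfloor n_i/2\rfloor g_i,\qquad k'=k_*+h',\qquad k''=k-h'.$$
All edge and vertex values of $k'$ and $k''$ lie between those of $k_*$ and $k$. Hence $k',k''\in\mathcal K'$. Also $k'+k''=2\bar k$ and $|k'-k''|\le C$. By minimality and (\ref{hess}),
$$2D(k_*)\le D(k')+D(k'')\le2D(\bar k)+C.$$
Together with (\ref{gap}), this gives $D(k)-D(k_*)\ge cR(k)^2-C$.

\step3 \emph{The upper bound.} Write $R=R(k)$. We have $\sqrt{k(e)}\le C(\sqrt{k_*(e)}+R)$, and the same with $k$ and $k_*$ exchanged. Since $\mathfrak t$ is a polynomial with non-negative coefficients, Lemma \ref{whittle} and Step 2 give
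$$W(k)\le C(1+R)^Ce^{-cR^2}W(k_*).$$
For $h=k-k_*$ and an edge $e$ with $k_*(o(e))>0$,
$$h(e)-q_*(e)h(o(e))=k(o(e))(q(e)-q_*(e))=O\big(R\sqrt{k_*(e)}+R^2\big).$$
Replacing $q_*$ by the empirical transition probability of $k_*$ changes the left side by $O(1)$. On the other edges $h(e)=h(o(e))=0$. Thus $Q_{k_*}(h)\le C(1+R)^4$.

By (\ref{count}), at most $C(1+R)^C\mathcal V(k_*)$ elements of $\mathcal K'$ satisfy $R(k)\le R$. Summing over unit intervals of $R$ and using Lemma \ref{volume}, we get
$$\sum_{k\in\mathcal K'}W(k)\le CW(k_*)\mathcal V(k_*)\le CS(k_*).$$
There are boundedly many supports, so the upper bound follows. Finally, $\max_u\hk(u)\asymp n$, so at most $C(1+\log n)^{|V_0|-1}$ scales occur. This gives (\ref{logs}). \qed

\section{Examples}
\subsection{The terms in the time scale}
Let $d=1$ and $\varepsilon\to0$. The following examples show that each term of $N$ can dominate.

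First take one vertex, with steps $0$ and $2$ of probability $(1-\varepsilon)/2$ each and a step $1$ of probability $\varepsilon$. Then $\tau=\ell=1$ and $N\asymp\kappa^{-1}\asymp\varepsilon^{-1}$.

Next take two vertices $b$ and $u$. The walk jumps from $b$ to $u$ with probability $\alpha$ and back with probability $\beta$, without displacement. Otherwise it makes a lazy simple step when at $b$, and a fixed step $\Delta$ when at $u$. In the cases below $\kappa\asymp1$ and $\Sigma\asymp1$.
\begin{itemize}
\item For $(\alpha,\beta,\Delta)=(\varepsilon^3,\varepsilon,1)$, we have $\tau\asymp\varepsilon^{-1}$ and $N\asymp\ell\asymp\varepsilon^{-2}$.
\item For $(\alpha,\beta,\Delta)=(\varepsilon,\varepsilon,0)$, we have $\ell\asymp1$ and $N\asymp\tau\asymp\varepsilon^{-1}$. For $x$ over $u$, $p(n,x,x)\ge(1-\varepsilon)^n$. So (\ref{LCLT}) fails at $n=\lfloor\frac14\varepsilon^{-1}\log\varepsilon^{-1}\rfloor$, although $n/N\to\infty$. Some power of $\tau$ is therefore needed in $R_n$, and the condition on $U(n)$ is needed in Theorem \ref{B} (2).
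\item For $(\alpha,\beta,\Delta)=(\varepsilon,\frac12,0)$, we have $N\asymp1$. For $x$ over $u$, $m(x)\asymp\varepsilon$ while $p(n,x,x)\ge2^{-n}$. The factor $m(y)^{-1}$ in $R_n$ is therefore needed as well.
\end{itemize}

\subsection{Logarithms and dyadic exponents on the boundary}
Let $V_0=\{u_0,\dots,u_r\}$ with $r\ge1$, and let $\nu_0,\dots,\nu_r$ be finitely supported laws on $\Z^{d-1}$. For each ${\bf x}$ in the support of $\nu_i$, put a loop at $u_i$ with displacement $({\bf x},1)$ and probability $\nu_i({\bf x})/3$. Join $u_i$ to $u_{i+1}$ by an edge with displacement $(0,1)$ and probability $1/3$. Spread the remaining probability at each vertex evenly over the inverse edges. In both cases below, the walk is irreducible on $X$.

Let $x$ lie over $u_0$ and $y$ over $u_r$, with $\Phi(y)-\Phi(x)=(0,n)$. No inverse edge can be used, so
$$p(n,x,y)=3^{-n}\sum_{n_0+\dots+n_r=n-r}(\nu_0^{*n_0}*\dots*\nu_r^{*n_r})(0).$$

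First let $d=2r+1$ and $\nu_0=\delta_0$, and let $\nu_1,\dots,\nu_r$ be lazy simple steps in $r$ complementary coordinate planes. The summand is comparable to $\prod_{i\ge1}(1+n_i)^{-1}$. Hence, for large $n$,
$$p(n,x,y)\asymp3^{-n}(\log n)^r.$$
Each scale contributes $O(3^{-n})$, so $\max S\le C3^{-n}$ by (\ref{local}). Thus the exponent $|V_0|-1$ in (\ref{logs}) cannot be lowered in general.

Next let $d=r+2$. Let $\nu_0$ be a lazy simple step in coordinate $1$. For $i\ge1$, let $\nu_i$ be a step $+1$ in coordinate $i$ together with a lazy simple step in coordinate $i+1$. If $f_l$ is the law of the lazy simple walk on $\Z$ at time $l$, the summand is
$$f_{n_0}(n_1)f_{n_1}(n_2)\cdots f_{n_r}(0).$$
For $0<a<1$ we have $\sum_{j\ge0}f_l(j)(1+j)^{-a}\asymp_a(1+l)^{-a/2}$. In a nonzero term $n_0\ge n_1\ge\dots\ge n_r$, so $n_0\asymp n$. Thus $f_{n_0}(n_1)\le Cn^{-1/2}e^{-cn_1^2/n}$, and $f_{n_0}(n_1)\ge cn^{-1/2}$ for $n_1\le\sqrt n$. Summing over $n_r,\dots,n_1$ in turn gives, for large $n$,
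$$p(n,x,y)\asymp3^{-n}\,n^{-1/2^{r+1}}.$$
So the powers $n^{-1/4},n^{-1/8},\dots$ all occur for fixed irreducible walks on crystal lattices.

\end{document}
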